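\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.02in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title[Stationary coexistence under bilinear cooperation]
{A Short Proof of the Sharp Coexistence Criterion for\\
Cooperative Continuous-State Population Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

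\begin{document}

\begin{abstract}
Ji, Xiong, Xu and Yang determined when two nonlinear branching populations
with bilinear cooperation and a common relative noise exponent have an
invariant probability on the open quadrant. We give a short proof of their
theorem, including the critical case and both boundary conventions.
One explicit Lyapunov function gives existence throughout the coexistence
regime. Nonexistence follows from two identities for negative moments.
These identities hold whether or not the moments are finite, and they
require only monotone convergence.
\end{abstract}

\maketitle

\section{Introduction and main result}

The theory of continuous-state branching processes goes back to
Ji\v{r}ina~\cite{Jirina} and Lamperti~\cite{Lamperti}. Once the branching
rates depend nonlinearly on the population size, the branching property is
lost, and one works with stochastic equations and test functions instead.
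For a single population, Li, Yang and Zhou~\cite{LYZ} analyzed extinction
and explosion in this way, and Li and Wang~\cite{LiWang} obtained
exponential ergodicity.

With several populations, the basic question is whether they can coexist.
Hening and Nguyen~\cite{HN} gave general criteria for Kolmogorov systems
with environmental noise. For two nonlinear branching populations,
extinction was studied by Ren et al.~\cite{RXYZ} under one-sided interaction
and by Xiong et al.~\cite{XYZ} under mutual enhancement.
Ji, Xiong, Xu and Yang~\cite{JXXY} then investigated the invariant
probabilities of systems with two-way interaction. The result they single
out, \cite[Theorem~1.5]{JXXY}, is an exact criterion for stationary
coexistence under bilinear cooperation.

In this paper, we give a simpler proof of that theorem. For $i=1,2$, fix
$\alpha_i\in(1,2)$ and put
\[
 \mu_i(\dd z)=\frac{\alpha_i(\alpha_i-1)}{\Gamma(\alpha_i)\Gamma(2-\alpha_i)}
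 z^{-1-\alpha_i}\dd z,\qquad z>0.
\]
Take independent noises $B_1,B_2,N_1,N_2$, where $B_i$ is a Brownian motion
and $N_i$ is a Poisson random measure with intensity
$\dd s\,\mu_i(\dd z)\dd u$ and compensated version $\widetilde N_i$.
The population $Z_t=(X_t,Y_t)$ evolves according to
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
 X_t={}&x_0+\int_0^t\bigl(a_1X_sY_s-b_{10}X_s^{r_{10}}\bigr)\dd s
 +\int_0^t\sqrt{2b_{11}X_s^{r_{11}}}\dd B_1(s)\\
 &+\int_0^t\int_0^\infty\int_0^{b_{12}X_{s-}^{r_{12}}}
 z\,\widetilde N_1(\dd s,\dd z,\dd u),\\
 Y_t={}&y_0+\int_0^t\bigl(a_2X_sY_s-b_{20}Y_s^{r_{20}}\bigr)\dd s
 +\int_0^t\sqrt{2b_{21}Y_s^{r_{21}}}\dd B_2(s)\\
 &+\int_0^t\int_0^\infty\int_0^{b_{22}Y_{s-}^{r_{22}}}
 z\,\widetilde N_2(\dd s,\dd z,\dd u).
\end{aligned}
\right.
\end{equation}
Throughout, we assume that, for some $\beta\in\R$ and for $i,j=1,2$,
\begin{equation}\label{eq:parameters}
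\begin{gathered}
 a_i>0,\qquad b_{i0}>0,\qquad r_{i0}>2,\qquad b_{ij}\ge0,\qquad
 b_{i1}+b_{i2}>0,\\
 r_{i1}=2+\beta,\qquad r_{i2}=\alpha_i+\beta,\qquad
 r_{ij}\ge1\ \text{ if }b_{ij}>0.
\end{gathered}
\end{equation}
A term with $b_{ij}=0$ is understood to be absent. These are exactly the
hypotheses of \cite[Theorem~1.5]{JXXY}.

\smallskip
\noindent\textbf{Notation.}
Let $E=[0,\infty)^2$, $E^\circ=(0,\infty)^2$ and
$\partial E=E\setminus E^\circ$. We write $x,y$ for the coordinate functions,
$S=x+y$ for the total mass, and $\pi(f)$ for $\int f\dd\pi$.
The class $C_b^2(E)$ consists of the functions that are $C^2$ near $E$ and are
bounded on $E$ along with their derivatives of order one and two.
The letter $C$ denotes a finite positive constant that may change from line
to line.

\subsection{The coexistence criterion}

For $R>0$, let $\tau_R^-$ be the first time that $X\wedge Y\le R$, and let
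$\tau_R^+$ be the first time that $X\vee Y\ge R$. Put
$\tau_0=\lim_{R\downarrow0}\tau_R^-$ and
$\tau_\infty=\lim_{R\to\infty}\tau_R^+$. We keep the terminology
of~\cite{JXXY} for the two boundary conventions.

\begin{definition}\label{def:processes}
In the \emph{coordinatewise process} (CWP) $Z$, a coordinate that reaches zero
stays there, while the other continues to obey its equation in
\eqref{eq:model}. The \emph{source-stopped process} (SSP) is
$Z^{\tau_0}_t=Z_{t\wedge\tau_0}$. Each process is killed if it explodes.
\end{definition}

Every coefficient in the equation for a coordinate vanishes when that
coordinate is zero. Hence the CWP solves \eqref{eq:model} on all of
$[0,\tau_\infty)$, from any $(x_0,y_0)\in E$. Its standard construction as a
Markov process is recalled in Remark~\ref{rem:construction}. We denote its
semigroup by $(P_t)_{t\ge0}$. An invariant probability $\pi$ of either process
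is \emph{nondegenerate} if $\pi(E^\circ)=1$.

Set $\Psi_i(0)=0$ and
\[
 \Psi_i(\lambda)=b_{i1}\lambda(\lambda+1)
 +b_{i2}\frac{\Gamma(\lambda+\alpha_i)}{\Gamma(\lambda)\Gamma(\alpha_i)},
 \qquad\lambda>0.
\]
The function $\Psi_i$ is continuous, and it is strictly increasing because
$\Gamma$ is strictly log-convex. Thus the equations
\[
 \Psi_1(\widehat q_1)=a_2(1-\widehat q_1),\qquad
 \Psi_2(\widehat q_2)=a_1(1-\widehat q_2)
\]
determine $\widehat q_1,\widehat q_2\in(0,1)$. The criterion is
\begin{equation}\label{eq:criterion}
 \beta>1\qquad\text{or}\qquad
 \bigl(\beta=1\ \text{ and }\ \widehat q_1+\widehat q_2>1\bigr).
\end{equation}

\begin{theorem}[Ji, Xiong, Xu and Yang]\label{thm:main}
Assume \eqref{eq:parameters}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \eqref{eq:criterion} holds, then the CWP and the SSP share a
nondegenerate invariant probability.
\item If \eqref{eq:criterion} fails, then a probability $\pi$ is invariant for
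the SSP if and only if $\pi(\partial E)=1$, and $\delta_{(0,0)}$ is the only
invariant probability of the CWP.
\end{enumerate}
In particular, for either process, \eqref{eq:criterion} is necessary and
sufficient for the existence of a nondegenerate invariant probability.
\end{theorem}

The proof in \cite{JXXY}, which is the only earlier one we know, has four
separate parts. The cases $\beta<1$ and $\beta>1$ are deduced from the more
general Theorems~1.3(iii) and~1.4(i) of that paper. For $\beta=1$, existence
uses a Lyapunov function with several small constants chosen in succession
\cite[Lemma~3.9]{JXXY}. Nonexistence uses concave truncations of singular test
functions, with estimates of the resulting Taylor remainders
\cite[Lemma~3.10]{JXXY}. We use none of these results.

Our proof has two parts. For (i), we cut off
$x^{-1}+y^{-1}+x^{-p}y^{-q}$ at infinity and add $S$. The product term controls
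the origin, and the first two terms control the axes. No small constants are
needed, and the same function serves for $\beta=1$ and $\beta>1$.
For (ii), we regularize negative powers by shifting their argument. The
generator of a shifted power is an explicit difference of two nonnegative
functions, and both increase as the shift is removed. This gives exact moment
identities in $[0,\infty]$ with no remainder to estimate. Each of the two
nonexistence cases then takes a few lines.

Several ingredients are borrowed. From \cite{JXXY} we take the functions
$x^{-p}y^{-q}$ and $x^{-1}+y^{-1}$, the combination of cut-off powers with a
linear term, and the sign argument that ends the critical case. Negative
powers also serve as test functions in \cite{XYZ}. The passage from a
Lyapunov function to an invariant probability is the classical
Krylov--Bogoliubov argument; see \cite{DZ,MT}. Lemma~\ref{lem:balance} is a
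form of the stationary relation $\pi(\cL f)=0$, whose use for moment bounds is
developed by Glynn and Zeevi~\cite{GZ}. Moment recursions like the one we use
for $\beta<1$ are familiar for exponential functionals of L\'evy
processes~\cite{BY}.

Section~\ref{sec:preliminaries} collects the generator calculations.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The appendix verifies
nonexplosion and the weak Feller property.

\section{Preliminaries}\label{sec:preliminaries}

The generator of \eqref{eq:model} is
\[
 \cL f=\cG_1f+\cG_2f+xy\,(a_1f'_x+a_2f'_y),
\]
where $\cG_i$ acts on the $i$th variable by
\[
 \cG_ig(u)=-b_{i0}u^{r_{i0}}g'(u)+b_{i1}u^{2+\beta}g''(u)
 +b_{i2}u^{\alpha_i+\beta}\int_0^\infty[g(u+z)-g(u)-zg'(u)]\,\mu_i(\dd z).
\]
Since $\int(z\wedge z^2)\,\mu_i(\dd z)<\infty$, It\^o's formula gives
\begin{equation}\label{eq:dynkin}
 \E_{x_0,y_0}f(Z_{t\wedge\tau})=f(x_0,y_0)
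 +\E_{x_0,y_0}\int_0^{t\wedge\tau}\cL f(Z_s)\dd s
\end{equation}
for $\tau=\tau_n^+$, whenever $f$ is $C^2$ with bounded first and second
derivatives on $E$. The process has no downward jumps. Hence \eqref{eq:dynkin}
also holds for $\tau=\tau_{1/n}^-\wedge\tau_n^+$ and $(x_0,y_0)\in(1/n,n)^2$,
when these derivatives are only bounded on $[1/n,\infty)^2$.

Put $W_0=b_{10}x^{r_{10}}+b_{20}y^{r_{20}}$. Since $r_{10},r_{20}>2$,
\begin{equation}\label{eq:mass}
 (a_1+a_2)xy\le\tfrac12W_0+C,\qquad
 \cL S=(a_1+a_2)xy-W_0\le C-\tfrac12W_0.
\end{equation}

We next apply $\cG_i$ to shifted powers. We have
$\int(\e^{-\xi z}-1+\xi z)\,\mu_i(\dd z)=\xi^{\alpha_i}/\Gamma(\alpha_i)$ for
$\xi>0$. Integrating against
$\xi^{\lambda-1}\e^{-\xi w}\dd\xi/\Gamma(\lambda)$ gives, for $\lambda,w>0$,
\[
 \int_0^\infty\bigl[(w+z)^{-\lambda}-w^{-\lambda}+\lambda zw^{-\lambda-1}\bigr]
 \mu_i(\dd z)
 =\frac{\Gamma(\lambda+\alpha_i)}{\Gamma(\lambda)\Gamma(\alpha_i)}\,
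 w^{-\lambda-\alpha_i}.
\]
Therefore, for $u,c\ge0$ with $u+c>0$,
\begin{equation}\label{eq:power}
 \cG_i\bigl[(\,\cdot+c)^{-\lambda}\bigr](u)=(u+c)^{-\lambda}K_i^\lambda(u,u+c),
\end{equation}
where $K_i^0=0$ and, for $\lambda>0$,
\[
 K_i^\lambda(u,w)=\lambda b_{i0}\frac{u^{r_{i0}}}{w}
 +b_{i1}\lambda(\lambda+1)\frac{u^{2+\beta}}{w^2}
 +b_{i2}\frac{\Gamma(\lambda+\alpha_i)}{\Gamma(\lambda)\Gamma(\alpha_i)}
 \frac{u^{\alpha_i+\beta}}{w^{\alpha_i}}.
\]
The function $K_i^\lambda$ is nonnegative and nonincreasing in $w$, and
\begin{equation}\label{eq:diagonal}
 K_i^\lambda(u,u)=\lambda b_{i0}u^{r_{i0}-1}+\Psi_i(\lambda)u^\beta,\qquad u>0.
\end{equation}

The following routine fact is proved in the appendix.

\begin{lemma}\label{lem:feller}
The CWP does not explode, and $P_tf\in C_b(E)$ for all $f\in C_b(E)$ and
$t\ge0$.
\end{lemma}

The next lemma requires no integrability assumption.

\begin{lemma}\label{lem:balance}
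Let $\pi$ be an invariant probability of the CWP, and let $f\in C_b^2(E)$.
If $\cL f=A-B$ with $A,B\ge0$ continuous on $E$, then $\pi(A)=\pi(B)$ in
$[0,\infty]$.
\end{lemma}

\begin{proof}
Start the process from $\pi$. By \eqref{eq:dynkin},
\[
 \E_\pi\int_0^{1\wedge\tau_n^+}A(Z_s)\dd s
 -\E_\pi\int_0^{1\wedge\tau_n^+}B(Z_s)\dd s
 =\E_\pi f(Z_{1\wedge\tau_n^+})-\pi(f).
\]
Both terms on the left are finite. By nonexplosion and invariance, they
increase to $\pi(A)$ and $\pi(B)$ as $n\to\infty$. The right side tends to
$\E_\pi f(Z_1)-\pi(f)=0$ by bounded convergence.
\end{proof}

\section{The cooperative model}\label{sec:proof}

\subsection{Interior stationarity}

In this subsection, assume \eqref{eq:criterion}. Take $p=q=2/3$ if $\beta>1$,
and $(p,q)=(\widehat q_1,\widehat q_2)$ if $\beta=1$. In the second case,
$\Psi_1(p)=a_2(1-p)<a_2q$ and $\Psi_2(q)=a_1(1-q)<a_1p$. Thus, in both cases,
\begin{equation}\label{eq:pq}
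 p,q<1<p+q,\qquad
 \lim_{x\downarrow0}\Psi_1(p)x^{\beta-1}<a_2q,\qquad
 \lim_{y\downarrow0}\Psi_2(q)y^{\beta-1}<a_1p.
\end{equation}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(0,1]$ and to $0$ on
$[2,\infty)$. Put $g_\lambda(u)=\chi(u)u^{-\lambda}$ and define
\[
 V=S+H+F,\qquad H=g_1(x)+g_1(y),\qquad F=g_p(x)g_q(y).
\]

\begin{lemma}\label{lem:lyapunov}
We have $\cL V(x,y)\to-\infty$ as $(x,y)$ leaves the compact subsets of
$E^\circ$.
\end{lemma}

\begin{proof}
Let $0<\lambda\le1$. The function $g_\lambda$ is at most $u^{-\lambda}$
everywhere and equals it on $(0,1]$. So \eqref{eq:power} and
\eqref{eq:diagonal} give
\begin{equation}\label{eq:cutoff}
 \cG_ig_\lambda(u)\le u^{1-\lambda}
 \bigl[\lambda b_{i0}u^{r_{i0}-2}+\Psi_i(\lambda)u^{\beta-1}\bigr],
 \qquad0<u\le1.
\end{equation}
Moreover, $\cG_ig_\lambda$ is bounded on $[1,2]$, and it vanishes on
$[2,\infty)$ because the jumps are upward. Hence $\cG_ig_\lambda\le C$ on
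$(0,\infty)$. Since $g_\lambda'\le0$, it follows that on $E^\circ$
\begin{equation}\label{eq:HF}
 \cL H\le C-a_1\frac yx\1_{\{x\le1\}}-a_2\frac xy\1_{\{y\le1\}},\qquad
 \cL F\le C(x^{-p}+y^{-q})\1_{\{x\vee y\le2\}}.
\end{equation}
In particular, $\cL S$ and $\cL H$ are bounded above. A sequence leaving the
compact subsets of $E^\circ$ has a subsequence of one of the following three
kinds.

\emph{It tends to infinity.} Then $\cL S\to-\infty$ by \eqref{eq:mass}, and
eventually $\cL F\le0$.

\emph{It tends to a point of an open axis}, say $(x_*,0)$ with $x_*>0$.
By \eqref{eq:HF}, eventually $\cL V\le C+Cy^{-q}-a_2x/y$. This tends to
$-\infty$ because $q<1$. The other axis is treated in the same way, using $p<1$.

\emph{It tends to the origin.} For $x,y\le1$, \eqref{eq:cutoff} gives
\[
 \frac{\cL F}{F}\le
 x\bigl[pb_{10}x^{r_{10}-2}+\Psi_1(p)x^{\beta-1}-a_2q\bigr]
 +y\bigl[qb_{20}y^{r_{20}-2}+\Psi_2(q)y^{\beta-1}-a_1p\bigr].
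\]
Both brackets have negative limits by \eqref{eq:pq}. Hence, eventually,
$\cL F\le-SF/C\le-S^{1-p-q}/C$. This tends to $-\infty$ because $p+q>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
By Lemma~\ref{lem:lyapunov}, there is a constant $C$ such that the continuous
function $W=C-\cL V$ is nonnegative and has compact sublevel sets in
$E^\circ$. Fix $(x_0,y_0)\in E^\circ$ and put
$\sigma_n=\tau_{1/n}^-\wedge\tau_n^+$. For large $n$, \eqref{eq:dynkin} yields
\[
 \E_{x_0,y_0}V(Z_{T\wedge\sigma_n})
 +\E_{x_0,y_0}\int_0^{T\wedge\sigma_n}W(Z_s)\dd s\le V(x_0,y_0)+CT.
\]
We have $V\ge n$ on $E^\circ\setminus(1/n,n)^2$, so
$\Pp_{x_0,y_0}(\sigma_n\le T)\to0$. Thus the CWP never leaves $E^\circ$, and it
coincides with the SSP from every interior starting point.

Letting $n\to\infty$, we see that the time averages
$\Pi_T=T^{-1}\int_0^TP_s((x_0,y_0),\cdot)\dd s$ satisfy
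$\Pi_T(W)\le V(x_0,y_0)+C$ for $T\ge1$. They are therefore tight on $E^\circ$.
Let $\pi$ be a weak limit along a sequence $T\to\infty$, so that
$\pi(E^\circ)=1$. For $f\in C_b(E)$, we have
$|\Pi_T(P_tf)-\Pi_T(f)|\le2t\|f\|_\infty/T$, and Lemma~\ref{lem:feller} gives
$\pi(P_tf)=\pi(f)$ in the limit. Hence $\pi$ is invariant for the CWP, and so
also for the SSP.
\end{proof}

\subsection{Boundary concentration}

We begin with the moment identities, which hold for every $\beta$.

\begin{lemma}\label{lem:moments}
Let $\pi$ be an invariant probability of the CWP.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\pi(W_0)<\infty$. If $\pi(\partial E)=1$, then
$\pi=\delta_{(0,0)}$.
\item If $\pi(E^\circ)=1$, then for all $\lambda>0$ and $p,q\ge0$ the following
identities hold in $[0,\infty]$:
\begin{align}
 \pi\bigl(S^{-\lambda}[K_1^\lambda(x,S)+K_2^\lambda(y,S)]\bigr)
 &=\lambda(a_1+a_2)\,\pi\bigl(xyS^{-\lambda-1}\bigr),\label{eq:radial}\\
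 \pi\bigl(x^{-p}y^{-q}[K_1^p(x,x)+K_2^q(y,y)]\bigr)
 &=\pi\bigl(x^{-p}y^{-q}[a_2qx+a_1py]\bigr).\label{eq:mixed}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For $c>0$, the functions $h=(S+c)^{-\lambda}$ and $f=(x+c)^{-p}(y+c)^{-q}$
belong to $C_b^2(E)$. By \eqref{eq:power} and Lemma~\ref{lem:balance},
\begin{align}
 \pi\bigl(h\,[K_1^\lambda(x,S+c)+K_2^\lambda(y,S+c)]\bigr)
 &=\lambda(a_1+a_2)\,\pi\Bigl(h\,\frac{xy}{S+c}\Bigr),\label{eq:shifted}\\
 \pi\bigl(f\,[K_1^p(x,x+c)+K_2^q(y,y+c)]\bigr)
 &=\pi\Bigl(f\,\Bigl[a_2q\frac{xy}{y+c}+a_1p\frac{xy}{x+c}\Bigr]\Bigr).\notag
\end{align}
All four integrands increase as $c\downarrow0$. Monotone convergence proves (ii).

For (i), take $\lambda=1$ in \eqref{eq:shifted}, keep only the first term of
each $K_i^1$, and multiply by $c^2$. This gives
\[
 I_c:=\pi\Bigl(\frac{W_0}{(1+S/c)^2}\Bigr)
 \le(a_1+a_2)\,\pi\Bigl(\frac{xy}{(1+S/c)^2}\Bigr)<\infty.
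\]
By \eqref{eq:mass}, $I_c\le I_c/2+C$ with $C$ independent of $c$. Letting
$c\to\infty$ gives $\pi(W_0)\le2C$. If $\pi(\partial E)=1$, then $xy=0$ almost
surely. Hence $I_c=0$, which means that $\pi=\delta_{(0,0)}$.
\end{proof}

\begin{proposition}\label{prop:none}
If \eqref{eq:criterion} fails, then the CWP has no nondegenerate invariant
probability.
\end{proposition}

\begin{proof}
Suppose that $\pi$ is one.

\emph{The case $\beta<1$.} One of $x,y$ is at least $S/2$, and the exponents
$2+\beta$ and $\alpha_i+\beta$ are less than $3$. Therefore
\[
 K_1^\lambda(x,S)+K_2^\lambda(y,S)\ge\tfrac18\psi(\lambda)S^\beta,
 \qquad\psi:=\Psi_1\wedge\Psi_2.
\]
Put $\delta=1-\beta>0$, $m_n=\pi(S^{-n\delta})$ and $\lambda_n=1+n\delta$.
Since $xy\le S^2/4$, identity \eqref{eq:radial} with $\lambda=\lambda_n$ gives
\[
 m_{n+1}\le\varepsilon_nm_n,\qquad
 \varepsilon_n:=\frac{2(a_1+a_2)\lambda_n}{\psi(\lambda_n)},\qquad n\ge0.
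\]
As $m_0=1$, every $m_n$ is finite. H\"older's inequality gives
$m_1m_n\le m_{n+1}$, so $0<m_1\le\varepsilon_n$ for all $n$. But
$\Gamma(\lambda+\alpha_i)/\Gamma(\lambda)\sim\lambda^{\alpha_i}$ as
$\lambda\to\infty$, with $\alpha_i>1$, and $b_{i1}+b_{i2}>0$. Hence
$\varepsilon_n\to0$, a contradiction.

\emph{The case $\beta=1$ and $\widehat q_1+\widehat q_2\le1$.}
Take $(p,q)=(1,0)$ in \eqref{eq:mixed}. By \eqref{eq:diagonal} and
Lemma~\ref{lem:moments}(i),
\[
 a_1\pi(y/x)=\Psi_1(1)+b_{10}\pi(x^{r_{10}-2})<\infty.
\]
Likewise $\pi(x/y)<\infty$. Now take $p=\widehat q_1$ and
$q=1-p\ge\widehat q_2$. The right side of \eqref{eq:mixed} becomes
$a_2q\,\pi((x/y)^q)+a_1p\,\pi((y/x)^p)$, which is finite. On the other hand,
\[
 \Psi_1(p)=a_2q,\qquad
 \Psi_2(q)\ge\Psi_2(\widehat q_2)=a_1(1-\widehat q_2)\ge a_1p.
\]
By \eqref{eq:diagonal}, $K_1^p(x,x)>a_2qx$ and $K_2^q(y,y)>a_1py$ on
$E^\circ$. So the left side of \eqref{eq:mixed} is strictly larger than the
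right side, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $\pi$ be invariant for either process, and suppose that $\pi(E^\circ)>0$.
The two processes agree until $\tau_0$, and neither enters $E^\circ$ from
$\partial E$. Hence, for every Borel set $A\subset E^\circ$,
\[
 \pi(A)=\int_{E^\circ}P_t((x,y),A)\,\pi(\dd x,\dd y).
\]
Put $\pi_\circ=\pi(\,\cdot\cap E^\circ)/\pi(E^\circ)$. The probabilities
$\pi_\circ P_t$ and $\pi_\circ$ agree on $E^\circ$, where $\pi_\circ$ has full
mass, so they are equal. This contradicts Proposition~\ref{prop:none}.

Thus $\pi(\partial E)=1$. For the CWP, Lemma~\ref{lem:moments}(i) then gives
$\pi=\delta_{(0,0)}$. Conversely, the origin is absorbing for the CWP, and
every point of $\partial E$ is absorbing for the SSP. So all the probabilities
listed in (ii) are invariant.
\end{proof}

\appendix
\section{Nonexplosion and continuity in the initial state}

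The continuity estimate below is the usual argument of Yamada and
Watanabe~\cite{YW}. For its use with monotone jump coefficients, see Li and
Mytnik~\cite{LM}.

\begin{proof}[Proof of Lemma~\ref{lem:feller}]
By \eqref{eq:dynkin} and \eqref{eq:mass},
\begin{equation}\label{eq:exit}
 \Pp_{x_0,y_0}(\tau_n^+\le t)\le\frac{x_0+y_0+Ct}{n}.
\end{equation}
This proves nonexplosion.

Let $Z$ and $Z'$ be solutions with the same noises and deterministic initial
states. Let $\rho$ be the smaller of their times $\tau_n^+$, and put $D=X-X'$
and $\Delta=|X-X'|+|Y-Y'|$. From now on, $C$ may depend on $n$.
Before $\rho$, the drift of $D$ is at most $C\Delta$ in absolute value.
Since $r_{1j}\ge1$ in every term that is present, the continuous martingale
part of $D$ has quadratic variation density at most $C|D|$. Also, $D$ has
compensated jumps $z\operatorname{sgn}(D_{s-})$, with intensity
\[
 b_{12}\bigl|X_{s-}^{r_{12}}-(X'_{s-})^{r_{12}}\bigr|\,\mu_1(\dd z)
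 \le C|D_{s-}|\,\mu_1(\dd z).
\]
For $0<\eta\le1$, apply It\^o's formula to the even convex function
$\phi(v)=(v^2+\eta^2)^{1/2}$. We obtain
\[
 \E\phi(D_{t\wedge\rho})\le\phi(D_0)
 +C\,\E\int_0^{t\wedge\rho}\bigl[\Delta_s+R_\eta(|D_s|)\bigr]\dd s,
\]
where, for $v\ge0$,
\[
 R_\eta(v)=v\phi''(v)
 +v\int_0^\infty[\phi(v+z)-\phi(v)-z\phi'(v)]\,\mu_1(\dd z).
\]
The integrand is at most $z^2\phi''(v)/2$, because $\phi''$ decreases on
$[0,\infty)$. It is also at most $z(1-\phi'(v))$, and $v(1-\phi'(v))\le\eta$.
Splitting the integral at $z=1$ gives
\[
 R_\eta(v)\le C\Bigl(\frac{v\eta^2}{(v^2+\eta^2)^{3/2}}+\eta\Bigr).
\]
This is uniformly bounded and tends to zero for each $v\ge0$ as
$\eta\downarrow0$. Let $\eta\downarrow0$, add the corresponding estimate for
$Y-Y'$, and apply Gronwall's inequality. The result is
\begin{equation}\label{eq:stability}
 \E\bigl[\Delta_t\1_{\{t<\rho\}}\bigr]\le\e^{Ct}\Delta_0.
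\end{equation}
For $f\in C_b(E)$,
\[
 |P_tf(Z_0)-P_tf(Z_0')|\le
 \E\bigl[|f(Z_t)-f(Z_t')|\1_{\{t<\rho\}}\bigr]+2\|f\|_\infty\Pp(\rho\le t).
\]
As $Z_0'\to Z_0$, the first term tends to zero by \eqref{eq:stability} and the
uniform continuity of $f$ on $[0,n]^2$. By \eqref{eq:exit}, the second tends to
zero as $n\to\infty$, uniformly for bounded initial states.
\end{proof}

\begin{remark}\label{rem:construction}
The statement of Theorem~\ref{thm:main} presupposes that the processes exist.
We recall the standard construction, which is also the one used in
\cite[Appendix~A]{JXXY}. Replace each state variable $u$ in the coefficients of
\eqref{eq:model} by $(u\vee0)\wedge n$. The drift, covariance and jump rates
become bounded and continuous. The associated martingale problem therefore has
a solution \cite[Theorem~2.2]{Stroock}, and this yields a weak solution of the
truncated equation \cite[Theorem~2.3]{Kurtz}. The calculation leading to
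\eqref{eq:stability} gives pathwise uniqueness. Weak existence and pathwise
uniqueness imply uniqueness in law and strong existence \cite{BLP}, and
uniqueness gives the Markov property. The same calculation, comparing one
coordinate with the constant $0$, shows that a coordinate stays at zero once
it gets there. As there are no downward jumps, the solution remains in $E$.
The truncated solutions are consistent up to the times $\tau_n^+$, and together
they define the CWP.
\end{remark}

\end{document}
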